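\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem*{prob}{Problem}
\newtheorem*{exam}{Example}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}

\title[Sectorial Extensions for Arbitrary Sequences]{Sectorial Extensions for Arbitrary Sequences and Critical Apertures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ be any sequence of positive numbers and let $S_\gamma$ be an unbounded sector of aperture $\gamma\pi$. We prove that the Borel map of the ultraholomorphic class $\cA_M(S_\gamma)$ is surjective if and only if $M$ is equivalent to a logarithmically convex sequence whose growth index exceeds $\gamma$. Thus Thilliez's Borel-Ritt theorem holds with no upper bound on the growth of $M$, and its converse is true. We also characterize surjectivity for Beurling classes and for classes with non-uniform asymptotics. In the non-uniform Carleman case, the growth index does not decide the answer at the critical aperture, even for strongly regular sequences.
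\end{abstract}

\maketitle

\section*{Introduction}

Let $S_\gamma$ be an unbounded sector of aperture $\gamma\pi$ on the Riemann surface of the logarithm, and let $M=(M_j)_{j\geq0}$ be a sequence of positive numbers. The Carleman class $\cA_M(S_\gamma)$ consists of the holomorphic functions on $S_\gamma$ which satisfy $|f^{(j)}|\leq C\sigma^jj!M_j$ for some $C$, $\sigma$ and all $j$. The Borel-Ritt problem asks whether every sequence of complex numbers obeying such bounds is the sequence of derivatives at the vertex of a function of the class. Thilliez attached a growth index $\gamma(M)$ to each strongly regular sequence $M$ and gave a positive answer for $\gamma<\gamma(M)$ (\cite{Th}, theorem 3.2.1). Later work, reviewed in subsection \ref{back}, weakened the assumptions and provided partial converses. However, the range $\gamma<\gamma(M)$ was only reached under additional conditions on $M$, and the critical case $\gamma=\gamma(M)$ remained open even for strongly regular sequences.

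We obtain two main results. The first, theorem \ref{main}, solves the problem with no assumption on $M$. The extension property holds exactly when $M$ is equivalent to a logarithmically convex sequence of index larger than $\gamma$. The same condition governs the Beurling classes and the classes defined by uniform asymptotic expansions. Whenever extensions exist, they are given by explicit linear operators.

The second, theorem \ref{critical}, concerns the larger classes in which the estimates are only required on proper subsectors. We give a necessary and sufficient condition for these classes too. For sequences of moderate growth it reads
\begin{equation}\label{simple}
\inf_{k\geq1}\ \liminf_{p\to\infty}\frac{m_{kp}}{k^\gamma m_p}>0,\quad\text{where } m_j=\frac{M_{j+1}}{M_j}.
\end{equation}
At $\gamma=\gamma(M)$, this holds for Gevrey sequences but fails for some strongly regular sequences. In the non-uniform Beurling classes, by contrast, the critical aperture is always admissible (theorem \ref{beurling}).

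The extensions are built by Borel's method: the monomial $z^p$ is multiplied by a cut-off function adapted to the scale $1/m_p$, as in Petzsche's work \cite{Pet} on the real line. Our cut-off functions are holomorphic. They are obtained in section \ref{cutoff} by composing a flat function with a polynomial of degree comparable to $p$. For the converses, we follow \cite{Pet} and \cite{SV} in deducing from surjectivity the existence of controlled extensions of the monomials. We then estimate these extensions by subharmonicity, directly in the sector.

\subsection*{Notation}
We put $\mathbb{N}=\{0,1,\ldots\}$ and $\Log^+=\max(\Log,0)$. The Riemann surface of the logarithm is denoted by $\Sigma$. For real numbers $\gamma>0$ and $R>0$, we put
\[
S_\gamma=\Big\{z\in\Sigma\,;\,|\Arg z|<\gamma\frac{\pi}{2}\Big\},\qquad S_\gamma^R=\{z\in S_\gamma\,;\,|z|<R\}.
\]

\section{Sequences and classes}

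\subsection{Weight sequences and the growth index}

Two sequences $M$ and $N$ of positive numbers are \emph{equivalent} if $a^{-j-1}M_j\leq N_j\leq a^{j+1}M_j$ for some $a\geq1$ and all $j$. We call $M$ a \emph{weight sequence} if $M_0=1$ and if the quotients $m_j=M_{j+1}/M_j$ are non-decreasing and tend to infinity. It has \emph{moderate growth} if $M_{j+k}\leq A^{j+k}M_jM_k$ for some $A\geq 1$ and all $j,k$. It is \emph{strongly regular} if, in addition, $m_0\geq1$ and $\sum_{j\geq p}((j+1)m_j)^{-1}=O(1/m_p)$.

\begin{deft}
Let $\rho\geq0$. A weight sequence $M$ has property $(\mathsf{P}_\rho)$ if there is $c>0$ such that
\[
m_j\geq c\Big(\frac{j+1}{p+1}\Big)^\rho m_p\quad\text{whenever } j\geq p\geq 0.
\]
The \emph{growth index} $\gamma(M)\in[0,\infty]$ is the supremum of the numbers $\rho$ for which $(\mathsf{P}_\rho)$ holds.
\end{deft}

This agrees with definitions 1.3.1 and 1.3.5 of \cite{Th}, where one can take $m'_j=(j+1)^\rho\inf_{i\geq j}(i+1)^{-\rho}m_i$. The next lemma is known (see \cite{Pet} and \cite{JSS0}); we include its short proof.

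\begin{lem}\label{improve}
Let $M$ be a weight sequence and let $\gamma>0$. Assume that
\begin{equation}\label{tail}
\sum_{j\geq p}m_j^{-1/\gamma}\leq C(p+1)m_p^{-1/\gamma}\quad\text{for all } p\in\mathbb{N}.
\end{equation}
Then $\gamma<\gamma(M)$.
\end{lem}
\begin{proof}
Let $s_p$ be the sum in \eqref{tail}. We have $s_{p+1}=s_p-m_p^{-1/\gamma}\leq s_p\exp(-\frac{1}{C(p+1)})$, so that $s_i\leq s_p\big(\frac{p+1}{i+1}\big)^{1/C}$ for $i\geq p$. If $j\geq2p$ and $i$ is the integer part of $j/2$, then
\[
\frac{j+1}{2}\,m_j^{-1/\gamma}\leq s_i\leq C(p+1)m_p^{-1/\gamma}\Big(\frac{2(p+1)}{j+1}\Big)^{1/C}.
\]
For $p\leq j<2p$ we use $m_j\geq m_p$. Hence $(\mathsf{P}_\rho)$ holds with $\rho=\gamma(1+1/C)$.
\end{proof}

\subsection{Two auxiliary functions}

Let $M$ be a weight sequence and let $p\in\mathbb{N}$. The quotients from $m_p$ onwards are described by
\[
\omega_p(t)=\frac{1}{p+1}\sum_{j\geq p}\Log^+\frac{tm_p}{m_j}\qquad(t>0).
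\]
This function is non-decreasing and vanishes for $t\leq1$. If $\nu_p(s)$ denotes the number of indices $j\geq p$ with $m_j\leq sm_p$, then
\begin{equation}\label{count}
\omega_p(t)=\frac{1}{p+1}\int_1^t\nu_p(s)\frac{ds}{s}\quad\text{for } t\geq1.
\end{equation}
We put $\Omega(t)=\sup_p\omega_p(t)$.

\begin{lem}\label{Omega}
If $0<\rho<\gamma(M)$, then $\Omega(t)\leq Ct^{1/\rho}$ for some $C$ and all $t>0$.
\end{lem}
\begin{proof}
Property $(\mathsf{P}_\rho)$ gives $\nu_p(s)\leq(p+1)(s/c)^{1/\rho}$. Insert this in \eqref{count}.
\end{proof}

The quotients which precede $m_p$ are described by
\[
D_p(\sigma)=\frac{1}{p+1}\sum_{j<p}\Log\min\Big(\sigma,\frac{m_p}{m_j}\Big)\qquad(\sigma>0).
\]
This function is also non-decreasing, and $D_p(\sigma)$ lies between $0$ and $\Log\sigma$. Since $m_p/m_j$ is non-increasing in $j$, we have
\begin{equation}\label{Dmin}
e^{(p+1)D_p(\sigma)}=\min_{0\leq n\leq p}\sigma^n\prod_{j=n}^{p-1}\frac{m_p}{m_j}=\min_{0\leq n\leq p}\frac{\sigma^nm_p^{p-n}M_n}{M_p}.
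\end{equation}

\subsection{Some classes of holomorphic functions}\label{classes}

In this subsection, $M$ is any sequence of positive numbers and $S$ is one of the sectors $S_\gamma$, $S_\gamma^R$. For $\sigma>0$, we use three Banach spaces. The space $\Lambda_{M,\sigma}$ of complex sequences $\lambda$ and the space $\cA_{M,\sigma}(S)$ of holomorphic functions $f$ on $S$ are defined by the finiteness of the norms
\[
\sup_{j}\frac{|\lambda_j|}{\sigma^jj!M_j}\qquad\text{and}\qquad\sup_{j}\sup_{z\in S}\frac{|f^{(j)}(z)|}{\sigma^jj!M_j}.
\]
The space $\cU_{M,\sigma}(S)$ consists of the holomorphic functions $f$ on $S$ for which there is a sequence $\lambda$ such that
\[
\Vert f\Vert_{S,\sigma}=\sup_{n\in\mathbb{N}}\sup_{z\in S}\frac{|R_nf(z)|}{\sigma^nM_n|z|^n}<\infty,\quad\text{where } R_nf(z)=f(z)-\sum_{j<n}\lambda_j\frac{z^j}{j!}.
\]
The sequence $\lambda$ is unique and is denoted by $Bf$. Letting $z$ tend to $0$, we see that the \emph{Borel map} $B$ is continuous from $\cU_{M,\sigma}(S)$ to $\Lambda_{M,\sigma}$.

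Unions over $\sigma>0$ give the Carleman (or Roumieu) classes $\Lambda_M$, $\cA_M(S)$, $\cU_M(S)$. Intersections give the Beurling classes $\Lambda^-_M$, $\cA^-_M(S)$, $\cU^-_M(S)$, which are Fr\'echet spaces. Replacing $M$ by an equivalent sequence only affects $\sigma$ by a fixed factor, and leaves these six classes unchanged.

For $\gamma<\beta$, restriction and inclusion give continuous maps
\begin{equation}\label{incl}
\cU_{M,\sigma}(S_\beta)\longrightarrow\cA_{M,c\sigma}(S_\gamma)\longrightarrow\cU_{M,c\sigma}(S_\gamma),
\end{equation}
where $c$ depends only on $\beta$ and $\gamma$. For the first one, choose $\varepsilon\in\,]0,1[$ such that the closed disc of center $z$ and radius $\varepsilon|z|$ lies in $S_\beta$ for all $z\in S_\gamma$. Cauchy's inequality for $f^{(n)}=(R_nf)^{(n)}$ gives $c=1+1/\varepsilon$. The second one comes from Taylor's formula, with $Bf=(f^{(j)}(0))_{j\geq0}$.

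We shall also use the following consequence of Montel's theorem. If $\Vert f_i\Vert_{S,\sigma}\leq C$ and $Bf_i$ tends termwise to $\lambda$, then $(f_i)$ has a locally uniformly convergent subsequence, since $|f_i|\leq CM_0$. The limit $f$ of any such subsequence satisfies $Bf=\lambda$ and $\Vert f\Vert_{S,\sigma}\leq C$.

We write $\varphi\sim z^p$ when the expansion of $\varphi$ reduces to $z^p$. In that case, $R_n\varphi=\varphi$ for $n\leq p$ and $R_n\varphi=\varphi-z^p$ for $n>p$.

\begin{lem}\label{sum}
Assume that $\varphi_p\sim z^p$ and $\Vert\varphi_p\Vert_{S_\beta,\sigma}\leq Cb^p/M_p$ for all $p\in\mathbb{N}$. Then, for any $s>0$, the formula
\begin{equation}\label{Ts}
T_s\lambda(z)=\sum_{p\geq0}\frac{\lambda_p}{p!}\,s^{-p}\varphi_p(sz)
\end{equation}
defines a continuous operator $T_s:\Lambda_{M,s/(2b)}\to\cU_{M,s\sigma}(S_\beta)$ with $BT_s\lambda=\lambda$.
\end{lem}
\begin{proof}
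We have $\Vert\varphi_p(s\,\cdot)\Vert_{S_\beta,s\sigma}=\Vert\varphi_p\Vert_{S_\beta,\sigma}$. For $\lambda$ in the unit ball of $\Lambda_{M,s/(2b)}$, the term of index $p$ therefore has norm at most $C2^{-p}$. Its expansion is $\lambda_pz^p/p!$, and $B$ is continuous.
\end{proof}

\section{Sectorial cut-off functions}\label{cutoff}

\subsection{A construction of extensions of monomials}

For an integer $q\geq1$, consider the classical Bernstein polynomial
\[
Q_q(x)=\sum_{i=q}^{2q}\binom{2q}{i}(1-x)^ix^{2q-i}.
\]
Then $1-Q_q(x)$ is the same sum taken over $0\leq i<q$. If $K\geq1$ and $|x|\leq K$, both $|x|$ and $|1-x|$ are at most $2K$. Factoring out $(1-x)^q$ or $x^q$, we get
\begin{equation}\label{Q}
|Q_q(x)|\leq(8K|1-x|)^q\quad\text{and}\quad|1-Q_q(x)|\leq(8K|x|)^q.
\end{equation}
Thus $Q_q$ produces contact of order $q$ at both points $0$ and $1$, at a cost which is only exponential in $q$. All our extension results rest on this fact.

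\begin{lem}\label{key}
Let $M$ be a weight sequence, let $p\geq0$ and $\kappa\geq1$ be integers, and let $\sigma>0$, $K\geq1$. Let $\theta$ be a holomorphic function on $S_\beta$ such that
\begin{align}
|1-\theta(\zeta)|&\leq K|\zeta|^{1/\kappa}&&\text{for } \zeta\in S_\beta,\ |\zeta|\leq1,\label{hypa}\\
|\theta(\zeta)|&\leq K\exp\big(-\omega_p(|\zeta|/\sigma)\big)&&\text{for } \zeta\in S_\beta.\label{hypb}
\end{align}
Then the function
\begin{equation}\label{phi}
\varphi_p(z)=z^p\,Q_{\kappa(p+1)}\Big(\theta\Big(\frac{1}{m_pz}\Big)\Big)
\end{equation}
satisfies $\varphi_p\sim z^p$ and
\[
\Vert\varphi_p\Vert_{S_\beta,\sigma}\leq\frac{1}{M_p}\Big((16K^2)^\kappa e^{-D_p(\sigma)}\Big)^{p+1}.
\]
\end{lem}
\begin{proof}
Put $q=\kappa(p+1)$ and $\zeta=1/(m_pz)$. We have $|\theta(\zeta)|\leq K$ and $|1-\theta(\zeta)|\leq2K\min(1,|\zeta|)^{1/\kappa}$. For $n\leq p$, the first inequality in \eqref{Q} gives
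\[
|\varphi_p(z)|\leq(16K^2)^q|z|^p\min(1,|\zeta|)^{p+1}\leq(16K^2)^q|z|^p|\zeta|^{p-n}=(16K^2)^qm_p^{n-p}|z|^n,
\]
and $m_p^{n-p}\leq e^{-(p+1)D_p(\sigma)}\sigma^nM_n/M_p$ by \eqref{Dmin}. For $n>p$, the second inequality in \eqref{Q} and the fact that $q\geq p+1$ give
\[
|\varphi_p(z)-z^p|\leq(8K^2)^q|z|^p\prod_{j\geq p}\min(1,\sigma m_j|z|)\leq(8K^2)^q\sigma^{n-p}\frac{M_n}{M_p}|z|^n,
\]
and $\sigma^{-p}\leq e^{-(p+1)D_p(\sigma)}$, again by \eqref{Dmin}.
\end{proof}

Formula \eqref{phi} does not involve $\beta$, $\sigma$ or $K$. We may therefore apply the lemma to the same function $\varphi_p$ with several values of these parameters.

\subsection{Flat functions for the critical aperture}

Below the critical aperture, a plain exponential will serve as $\theta$. In section \ref{nonunif} we shall need an exponent of variable order, in the spirit of the proximate orders used by Sanz \cite{Sanz}. Given $\gamma>0$, we write
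\[
\gamma_l=(1-2^{-l})\gamma\qquad(l\geq1).
\]
For a non-decreasing sequence $t=(t_i)_{i\geq1}$ in $[1,\infty[$, we put
\[
v_t(r)=r\prod_{i\geq1}\min(r,t_i)^{2^{-i}}\ \text{ for } r\geq1,\qquad v_t(r)=0\ \text{ for } 0<r<1.
\]
Then $v_t(r)/r$ is non-decreasing and $v_t(r)\leq r^2$.

\begin{lem}\label{flat}
There is a holomorphic function $\theta_t$ on $S_\gamma$ such that $|1-\theta_t(\zeta)|\leq e^2|\zeta|^{1/\gamma}$ for $|\zeta|\leq1$ and, for any $l\geq2$,
\[
|\theta_t(\zeta)|\leq\exp\big(10t_l^2-v_t(2^{-l-2}|\zeta|^{1/\gamma})\big)\quad\text{on } S_{\gamma_{l-1}}.
\]
\end{lem}
\begin{proof}
Put $w=\zeta^{1/\gamma}$, so that $\Re w>0$, and define
\[
\theta_t(\zeta)=e^{-wP(w)},\qquad P(w)=\prod_{i\geq1}\Big(\frac{1+w}{1+w/t_i}\Big)^{2^{-i}},
\]
with principal determinations. For $\Re u\geq0$ we have $\max(1,|u|)\leq|1+u|\leq2\max(1,|u|)$. Hence $|P(w)|\leq2$ for $|w|\leq1$, which gives the first estimate, and
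\begin{equation}\label{modP}
\tfrac12v_t(|w|)\leq|wP(w)|\leq2v_t(|w|)\quad\text{for } |w|\geq1.
\end{equation}
The quotient of index $i$ equals $t_i(1-x_i)$, where $x_i=(t_i-1)/(t_i+w)$ satisfies $|x_i|<\min(1,t_i/|w|)$. Since $|\Arg(1-x_i)|\leq\frac\pi2|x_i|$, we get $|\Arg P(w)|\leq\frac\pi2(2^{-l}+t_l/|w|)$. For $\zeta\in S_{\gamma_{l-1}}$ we have $|\Arg w|<\frac\pi2(1-2^{1-l})$, and so
\[
|\Arg(wP(w))|\leq\frac\pi2(1-2^{-l})+\frac{2t_l}{|w|}.
\]
The cosine is $1$-Lipschitz and $\cos(\frac\pi2(1-2^{-l}))\geq2^{-l}$. Therefore
\[
\Re(wP(w))\geq|P(w)|\,(2^{-l}|w|-2t_l).
\]
Put $r=2^{-l-2}|w|$. If $r\geq t_l$, the right-hand side is at least $2^{-l-1}|wP(w)|$, hence at least $2^{-l-2}v_t(|w|)\geq v_t(r)$ by \eqref{modP}. If $r<t_l$, the upper bounds on $P$ give $|P(w)|\leq2t_l\,2^{(l+2)2^{-l}}\leq4t_l$. Then $\Re(wP(w))\geq-8t_l^2$, while $v_t(r)\leq t_l^2$. In both cases $\Re(wP(w))\geq v_t(r)-10t_l^2$.
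\end{proof}

\section{Extensions with uniform estimates}

\subsection{Background on the surjectivity problem}\label{back}

The question raised in subsection 3.1 of \cite{Th} for strongly regular sequences makes sense in complete generality.

\begin{prob}
For which sequences $M$ of positive numbers and which $\gamma>0$ is the map $B:\cA_M(S_\gamma)\to\Lambda_M$ surjective?
\end{prob}

For $M_j=j!^\alpha$ the classical answer is $\gamma<\alpha$, see \cite{Ra}. Schmets and Valdivia \cite{SV} obtained extension operators under conditions which amount to placing an integer strictly between $\gamma$ and $\gamma(M)$, and on all sectors for certain rapidly growing sequences. Thilliez \cite{Th} reached the range $\gamma<\gamma(M)$ for strongly regular sequences, in both the Carleman and the Beurling case. A proof of the Carleman case by truncated Laplace transforms was given in \cite{LMS}.

Building on Debrouwere's solution for the half-plane \cite{D1}, Jim\'enez-Garrido, Sanz and Schindl \cite{JSS2} treated the weight sequences which are \emph{derivation closed}, that is $m_j\leq A^{j+1}$. For these, $B$ is surjective if $\gamma<\gamma(M)$ and is not if $\gamma>\gamma(M)$. A constructive proof of surjectivity is in \cite{JMSS}. Derivation closedness was later relaxed to a condition of shifted moments, which still limits the growth of $m_{j+1}/m_j$; see \cite{MC}. For general weight sequences, surjectivity was known to imply $\gamma(M)>0$ \cite{JSS1}.

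At $\gamma=\gamma(M)$, failure of surjectivity was proved in \cite{JSS1} for derivation closed sequences of integer index and for strongly regular sequences of rational index. The general critical case is recorded as open in the introduction of \cite{JMSS}, and in that of \cite{D2} for Beurling classes.

\subsection{A necessary condition}

The following statement uses a very weak form of surjectivity. Bounded sectors are included for use in section \ref{nonunif}.

\begin{prop}\label{necessary}
Let $M$ be a sequence of positive numbers and let $\gamma>0$. Assume either that $S=S_\gamma$, or that $S=S_\gamma^1$ and $\sup_{j\geq1} M_j^{1/j}=\infty$. If $\Lambda_M^-\subset B(\cU_M(S))$, then $M$ is equivalent to a weight sequence, and every weight sequence $N$ equivalent to $M$ satisfies $\gamma<\gamma(N)$.
\end{prop}
\begin{proof}
We may assume $M_0=1$. There are three steps.

\noindent(i) \textit{Controlled extensions of the monomials.}
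For each integer $k\geq1$, consider the set of those $\lambda\in\Lambda_M^-$ which can be written $Bf$ with $\Vert f\Vert_{S,k}\leq k$. These sets are convex and symmetric, they are closed by subsection \ref{classes}, and they cover $\Lambda^-_M$. By Baire's theorem, one of them is a neighborhood of $0$. So there are $\varepsilon,\sigma>0$ such that, for each $p$, it contains the sequence whose only non-zero term is $\lambda_p=\varepsilon\sigma^pp!M_p$. We obtain a constant $C\geq1$ and functions $\varphi_p\sim z^p$ with
\begin{equation}\label{mono}
|R_n\varphi_p(z)|\leq C^{n+p+1}\frac{M_n}{M_p}|z|^n\quad\text{for all } n,p\in\mathbb{N}\text{ and } z\in S.
\end{equation}

\noindent(ii) \textit{Reduction to a weight sequence.}
If we had $\varphi_p=z^p$ for all $p$, then \eqref{mono} with $n=0$ would give $M_p|z|^p\leq C^{p+1}$ on $S$, contrary to the assumptions. So, for some $p$, there are points $z$ arbitrarily close to the vertex with $\varphi_p(z)\neq z^p$. At such a point, \eqref{mono} gives $\liminf_n M_n^{1/n}\geq1/(C|z|)$. Thus $M_n^{1/n}$ tends to infinity.

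It follows that the largest logarithmically convex minorant $N$ of $M$ is a weight sequence. It agrees with $M$ at $0$ and at infinitely many other indices, and it is geometric between two consecutive such indices (\cite{Man}, chapter I). Suppose $N_p\neq M_p$ and put $r=N_p/N_{p+1}$. Then there are $n<p<k$ with $M_nr^n=N_pr^p=M_kr^k$. For large $p$, the point $z=r/C$ lies in $S$, and \eqref{mono} yields
\[
(r/C)^p\leq|R_n\varphi_p(z)|+|R_k\varphi_p(z)|\leq2C^{p+1}r^pN_p/M_p.
\]
Hence $N_p\leq M_p\leq2C^{2p+1}N_p$ for all large $p$, and $M$ is equivalent to $N$. Up to a change of $C$, estimate \eqref{mono} is invariant under equivalence. It therefore remains to prove $\gamma<\gamma(M)$ when $M$ is a weight sequence.

\noindent(iii) \textit{A logarithmic integral.}
For $p\geq1$, put $g(z)=1-z^{-2p}\varphi_{2p}(z)$. We apply \eqref{mono} to $\varphi_{2p}$, first with $n=p$ and then with all $n\geq2p$. Since $m_j$ is non-decreasing, we get
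\[
|1-g(z)|\leq\Big(\frac{C^4}{m_p|z|}\Big)^p\quad\text{and}\quad|g(z)|\leq2C^{4p+1}\prod_{j\geq2p}\min(1,Cm_j|z|).
\]
For large $p$, the function
\[
F(u)=g\Big(\frac{2C^4}{m_p}\Big(\frac{2}{1+u}\Big)^\gamma\Big)
\]
is holomorphic and bounded on the closed half-plane $\Re u\geq0$. The first estimate gives $|F(1)|\geq\frac12$. The second one gives, for real $t$,
\[
\Log|F(it)|\leq\Log(2C^{4p+1})-\gamma\sum_{j\geq2p}\Log^+\frac{|t|}{a_j},\quad\text{with } a_j=2\Big(\frac{2C^5m_j}{m_p}\Big)^{1/\gamma}\geq1.
\]
As in the classical treatment of Watson's problem \cite{Man}, we use the inequality $\Log|F(1)|\leq\frac1\pi\int_{\mathbb{R}}\Log|F(it)|\frac{dt}{1+t^2}$. For $a\geq1$ we have
\[
\int_{\mathbb{R}}\Log^+\Big(\frac{|t|}{a}\Big)\frac{dt}{1+t^2}\geq\int_a^\infty\Log\Big(\frac ta\Big)\frac{dt}{t^2}=\frac1a.
\]
It follows that $\frac\gamma\pi\sum_{j\geq2p}a_j^{-1}\leq\Log(4C^{4p+1})$, that is $\sum_{j\geq2p}(m_p/m_j)^{1/\gamma}=O(p)$. The terms with $p\leq j<2p$ add at most $p$. Thus \eqref{tail} holds for large $p$, hence for all $p$ with a larger constant, and lemma \ref{improve} applies.
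\end{proof}

\subsection{The main theorem}

We can now answer the problem.

\begin{thm}\label{main}
Let $M$ be any sequence of positive numbers and let $\gamma>0$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $M$ is equivalent to a weight sequence $N$ with $\gamma<\gamma(N)$,
\item[(ii)] $B:\cA_M(S_\gamma)\to\Lambda_M$ is surjective,
\item[(iii)] $B:\cU_M(S_\gamma)\to\Lambda_M$ is surjective,
\item[(iv)] $B:\cA^-_M(S_\gamma)\to\Lambda^-_M$ is surjective,
\item[(v)] $B:\cU^-_M(S_\gamma)\to\Lambda^-_M$ is surjective.
\end{itemize}
If $M$ is a weight sequence, they hold if and only if $\gamma<\gamma(M)$.

When these statements hold, the maps in (iv) and (v) have continuous linear right inverses. Moreover, there is $d\geq1$ such that, for each $\sigma>0$, the Borel map has a continuous linear right inverse $\Lambda_{M,\sigma}\to\cA_{M,d\sigma}(S_\gamma)$.
\end{thm}
\begin{proof}
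By \eqref{incl}, each of (ii)--(v) implies $\Lambda^-_M\subset B(\cU_M(S_\gamma))$. Proposition \ref{necessary} then gives (i), with $N=M$ if $M$ is a weight sequence.

Conversely, assume (i). We may suppose $M=N$. Choose real numbers $\beta,\delta,\rho$ with $\gamma<\beta<\delta<\rho<\gamma(M)$ and an integer $\kappa\geq\delta$, and put
\[
\theta(\zeta)=\exp(-\zeta^{1/\delta})\quad\text{for } \zeta\in S_\beta.
\]
On $S_\beta$ we have $\Re\zeta^{1/\delta}\geq c|\zeta|^{1/\delta}$ with $c=\cos\frac{\beta\pi}{2\delta}>0$. In particular $|1-\theta(\zeta)|\leq|\zeta|^{1/\delta}$, which gives \eqref{hypa}. Since $1/\rho<1/\delta$, lemma \ref{Omega} shows that, for each $\sigma>0$, condition \eqref{hypb} holds with a constant $K$ independent of $p$. Recall that $D_p(\sigma)\geq\min(0,\Log\sigma)$. By lemma \ref{key}, for each $\sigma>0$ there is thus $b(\sigma)\geq1$ such that the functions \eqref{phi} satisfy
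\[
\Vert\varphi_p\Vert_{S_\beta,\sigma}\leq b(\sigma)^{p+1}/M_p\quad\text{for all } p\in\mathbb{N}.
\]
We now apply lemma \ref{sum} in two ways. The operator $T_1$ is continuous from $\Lambda_{M,1/(2b(\sigma))}$ to $\cU_{M,\sigma}(S_\beta)$ for every $\sigma$, hence from $\Lambda^-_M$ to $\cU^-_M(S_\beta)$. For $s=2b(1)\sigma$, the operator $T_s$ is continuous from $\Lambda_{M,\sigma}$ to $\cU_{M,2b(1)\sigma}(S_\beta)$. Composing with \eqref{incl}, we obtain all the announced right inverses, and (ii)--(v) follow.
\end{proof}

\begin{exam}
Let $\alpha>0$ and let $(J_n)_{n\geq1}$ be any non-decreasing sequence of positive numbers. Put $m_j=(j+1)^\alpha J_n$ for $n!\leq j+1<(n+1)!$. Then $\gamma(M)=\alpha$. However fast $J_n$ grows, the extension property holds exactly for $\gamma<\alpha$.
\end{exam}

\section{Extensions with non-uniform estimates}\label{nonunif}

\subsection{Setting of the problem}

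Let $\tA_M(S_\gamma)$ be the space of holomorphic functions on $S_\gamma$ which belong to $\cU_M(S_\beta^R)$ for all $\beta<\gamma$ and $R>0$. The Fr\'echet space $\tA^-_M(S_\gamma)$ is defined in the same way from the spaces $\cU^-_M(S_\beta^R)$. The extensions constructed below satisfy their estimates on the unbounded sectors $S_\beta$, so our results also hold if these are used in the definition, as in \cite{D2}.

We leave aside the case where $M_j^{1/j}$ is bounded, in which all the series involved converge. Proposition \ref{necessary}, applied to $S_\beta^1$ for all $\beta<\gamma$, then shows that we may restrict ourselves to weight sequences, and that surjectivity in either class requires $\gamma\leq\gamma(M)$. In view of theorem \ref{main}, only the critical aperture is in question.

At that aperture, surjectivity is known in the Carleman case for Gevrey sequences \cite{Ra} and, more generally, for sequences admitting a non-zero proximate order \cite{Sanz}. In the Beurling case, Debrouwere \cite{D2} proved it for all strongly regular sequences, with a continuous linear right inverse.

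\begin{lem}\label{tau}
Let $M$ be a weight sequence and let $0<\gamma\leq\gamma(M)$. There is an increasing unbounded sequence $\tau=(\tau_l)_{l\geq1}$ in $[1,\infty[$, which can be taken larger than any given sequence, with the following property. If $l\geq1$ and $t$ is a non-decreasing sequence in $[1,\infty[$ with $t_i=\tau_i$ for $i>l$, then
\[
\Omega(lr^\gamma)\leq v_t(r)\quad\text{for } r\geq\tau_l.
\]
\end{lem}
\begin{proof}
By lemma \ref{Omega}, we can choose $\tau_n$ so that $\Omega(nr^\gamma)\leq r^{1+2^{-n}}$ for $r\geq\tau_n$. If $\tau_n\leq r<\tau_{n+1}$ with $n\geq l$, then $\min(r,t_i)=r$ for all $i>n$. Hence $v_t(r)\geq r^{1+2^{-n}}\geq\Omega(lr^\gamma)$.
\end{proof}

\subsection{The Beurling case}

Debrouwere's theorem does not require strong regularity.

\begin{thm}\label{beurling}
Let $M$ be a weight sequence and let $\gamma>0$. The map $B:\tA^-_M(S_\gamma)\to\Lambda^-_M$ is surjective if and only if $\gamma\leq\gamma(M)$. In that case it has a continuous linear right inverse.
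\end{thm}
\begin{proof}
Necessity has just been noted. Assume $\gamma\leq\gamma(M)$, fix an integer $\kappa\geq\gamma$, and define $\varphi_p$ on $S_\gamma$ by \eqref{phi}, using the function $\theta_\tau$ given by lemmas \ref{flat} and \ref{tau}. Let $l\geq2$ and $\sigma>0$. Choose an integer $n\geq2^{(l+2)\gamma}/\sigma$. With $r=2^{-l-2}|\zeta|^{1/\gamma}$, we have
\[
\Omega(|\zeta|/\sigma)\leq\Omega(nr^\gamma)\leq v_\tau(r)+\Omega(n\tau_n^\gamma).
\]
So \eqref{hypa} and \eqref{hypb} hold on $S_{\gamma_{l-1}}$ with $K$ independent of $p$. By lemmas \ref{key} and \ref{sum}, the operator $T_1$ is continuous from $\Lambda^-_M$ to $\cU_{M,\sigma}(S_{\gamma_{l-1}})$. Since $l$ and $\sigma$ are arbitrary, $T_1$ is the required right inverse.
\end{proof}

\subsection{The Carleman case}

Here a single dilation $s$ in \eqref{Ts} has to work on all subsectors. The constant $b$ of lemma \ref{sum} must then be independent of the subsector, and this leads to a finer condition.

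\begin{deft}
Let $\gamma>0$. A weight sequence $M$ has property $(\mathsf{R}_\gamma)$ if there are a constant $c>0$ and a non-decreasing sequence $(\sigma_l)_{l\geq1}$ in $[1,\infty[$ such that
\[
\liminf_{p\to\infty}\Big(\frac{m_{kp}}{m_p}\Big)^{1/\gamma}\,\Pi_p(k)\geq ck\quad\text{for every integer } k\geq1,
\]
where
\[
\Pi_p(r)=\prod_{l\geq1}\min\big(r,1+D_p(\sigma_l)\big)^{2^{-l}}\qquad(r\geq1).
\]
\end{deft}

As we shall see in subsection \ref{moderate}, the factor $\Pi_p(k)$ can be omitted when $M$ has moderate growth.

\begin{lem}\label{between}
Property $(\mathsf{R}_\gamma)$ holds if $\gamma<\gamma(M)$, and it implies $\gamma\leq\gamma(M)$.
\end{lem}
\begin{proof}
The first claim follows from $(\mathsf{P}_\gamma)$, since $\Pi_p\geq1$. For the second one, note that $\Pi_p(k)\leq(1+\Log\sigma_l)k^{2^{-l}}$ for every $l$. Given $0<\rho<\gamma$, we can therefore find $k\geq2$ and $p_0\geq1$ such that $m_{kp}\geq k^\rho m_p$ for $p\geq p_0$. By iteration and monotonicity, $m_j\geq(j/(kp))^\rho m_p$ for $j\geq p\geq p_0$. This implies $(\mathsf{P}_\rho)$.
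\end{proof}

\begin{thm}\label{critical}
Let $M$ be a weight sequence and let $\gamma>0$. The map $B:\tA_M(S_\gamma)\to\Lambda_M$ is surjective if and only if $M$ has property $(\mathsf{R}_\gamma)$.
\end{thm}
\begin{proof}
Each implication takes three steps.
\begin{center}
\textsf{first part}: sufficiency
\end{center}
Assume $(\mathsf{R}_\gamma)$, with $c\leq1$, and fix an integer $\kappa\geq\gamma$.

\noindent(i) \textit{An estimate of $\omega_p$ on bounded intervals.}
Put $c_1=(1+\Log\sigma_1)^{1/2}$. For $r,r'\geq1$ we have $\Pi_p(rr')\leq\Pi_p(r)\Pi_p(r')$ and $\Pi_p(r')\leq c_1\sqrt{r'}$. Given $r\geq1$, let $k$ be the smallest integer larger than $r(2c_1\Pi_p(r)/c)^2$. Then
\[
\frac{k}{\Pi_p(k)}\geq\frac{r\sqrt{k/r}}{c_1\Pi_p(r)}>\frac{2r}{c}.
\]
Fix $R\geq1$. For $r\leq R$, the integer $k$ stays in a finite set independent of $p$. So $(\mathsf{R}_\gamma)$ provides $p(R)$ such that $m_{kp}>r^\gamma m_p$, and hence $\nu_p(r^\gamma)\leq(k-1)p$, whenever $1\leq r\leq R$ and $p\geq p(R)$. By \eqref{count}, we get in the same range
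\[
\omega_p(r^\gamma)\leq\gamma(2c_1/c)^2\,r\,\Pi_p(r)^2.
\]
Define a non-decreasing sequence $t'_p=(t'_{p,l})_{l\geq1}$ by
\[
t'_{p,l}=\Big(1+\frac{D_p(\sigma_{l+2})}{20\kappa}\Big)^{1/2}.
\]
We have $\min(r,1+D_p(\sigma_{l+2}))\leq20\kappa\min(r,t'_{p,l})^2$, and the first two factors of $\Pi_p$ are bounded independently of $p$ and $r$. Hence there is $C\geq1$, independent of $R$, such that
\begin{equation}\label{local}
\omega_p(r^\gamma)\leq Cv_{t'_p}(r)\quad\text{for } 0<r\leq R\text{ and } p\geq p(R).
\end{equation}

\noindent(ii) \textit{A global estimate of $\omega_p$.}
By lemma \ref{between}, we may apply lemma \ref{tau}. We take $\tau_l\geq1+\Log\sigma_{l+2}$, so that $t'_{p,l}\leq\tau_l$, and we enlarge $C$ so that $C\geq\Omega(\tau_1^\gamma)$. For $p\geq p(\tau_1)$, choose integers $L(p)\geq1$, tending to infinity, with $p\geq p(\tau_{L(p)})$. For smaller $p$, put $L(p)=0$. Define a non-decreasing sequence $t_p$ by
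\[
t_{p,l}=t'_{p,l}\ \text{ for } l\leq L(p),\qquad t_{p,l}=\tau_l\ \text{ for } l>L(p).
\]
Then $\omega_p(r^\gamma)\leq Cv_{t_p}(r)$ for all $p$ and $r$. Indeed, if $L(p)\geq1$, this follows from \eqref{local} for $r\leq\tau_{L(p)}$ and from lemma \ref{tau} for larger $r$. If $L(p)=0$, it follows from the choice of $C$ for $r\leq\tau_1$ and from lemma \ref{tau} for larger $r$. Since $v_{t_p}(r)/r$ is non-decreasing, we deduce
\begin{equation}\label{global}
\omega_p\big((r/C)^\gamma\big)\leq v_{t_p}(r)\quad\text{for all } p\in\mathbb{N}\text{ and } r>0.
\end{equation}

\noindent(iii) \textit{Summation.}
Define $\varphi_p$ on $S_\gamma$ by \eqref{phi}, with $\theta=\theta_{t_p}$. Fix $l\geq2$ and put $\sigma=\max((2^{l+2}C)^\gamma,\sigma_{l+2})$. By lemma \ref{flat} and \eqref{global}, lemma \ref{key} applies on $S_{\gamma_{l-1}}$ with $K=\exp(10t_{p,l}^2)$. As soon as $L(p)\geq l$, we have $K^{2\kappa}\leq\exp(20\kappa+D_p(\sigma))$, and therefore
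\[
\Vert\varphi_p\Vert_{S_{\gamma_{l-1}},\sigma}\leq b^{p+1}/M_p\quad\text{with } b=(16e^{20})^\kappa.
\]
For the finitely many other values of $p$, the norm is finite. The constant $b$ does not depend on $l$. Given $\lambda\in\Lambda_M$, choose $s$ with $\lambda\in\Lambda_{M,s/(2b)}$. By lemma \ref{sum}, the function $T_s\lambda$ belongs to $\cU_M(S_{\gamma_{l-1}})$ for every $l\geq2$, and $BT_s\lambda=\lambda$.

\begin{center}
\textsf{second part}: necessity
\end{center}
Assume that $B$ is surjective and write $W_l=S^1_{\gamma_l}$.

\noindent(iv) \textit{Controlled extensions on several subsectors.}
For each $\lambda\in\Lambda_{M,1}$, choose $f_\lambda\in\tA_M(S_\gamma)$ with $Bf_\lambda=\lambda$. By Baire's theorem and induction, there are integers $1\leq h_1\leq h_2\leq\cdots$ such that, for every $L$, the set
\[
\{\lambda\in\Lambda_{M,1}\,;\,\Vert f_\lambda\Vert_{W_l,h_l}\leq h_l\text{ for } 1\leq l\leq L\}
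\]
is not meager in $\Lambda_{M,1}$. It is contained in the set of all $\lambda\in\Lambda_{M,1}$ of the form $Bf$, with $f$ holomorphic on $W_L$ and subject to the same $L$ bounds. The latter set is closed, convex and symmetric, so it is a neighborhood of $0$.

Fix $L\geq1$. For all large $p$, we thus have a function $\varphi\sim z^{2p}$ on $W_L$ with $\Vert\varphi\Vert_{W_l,h_l}\leq2^p/M_{2p}$ for $l\leq L$. Put $g(z)=1-z^{-2p}\varphi(z)$. Since $M_{2p}\geq m_p^pM_p$, we have, for $n\leq p$ and $z\in W_l$,
\[
|1-g(z)|\leq2^p\,\frac{h_l^nm_p^{p-n}M_n}{M_p}\,(m_p|z|)^{n-2p}.
\]
Take first $n=p$, and then an index $n$ realizing the minimum in \eqref{Dmin}. This gives
\begin{align}
|1-g(z)|&\leq\big(2h_1/(m_p|z|)\big)^p&&\text{on } W_1,\label{g1}\\
|g(z)|&\leq4^pe^{2pD_p(h_l)}\max\big(1,(m_p|z|)^{-2p}\big)&&\text{on } W_l,\ l\leq L.\label{g2}
\end{align}
For an integer $k\geq3$ we have $k\leq3(k-2)$, so the bound on $R_{kp}\varphi$ gives
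\begin{equation}\label{g3}
|g(z)|\leq\big(2h_1^3m_{kp}|z|\big)^{(k-2)p}\quad\text{on } W_1.
\end{equation}

\noindent(v) \textit{Transfer to a half-plane.}
Put $t_l=(1+D_p(h_{l+1}))^2$ for $l\geq1$ and, for $\Re u>0$,
\[
\psi(u)=\prod_{i=1}^L\Big(1+\frac{u}{t_i}\Big)^{2^{-i}},\qquad z(u)=\frac{2^{\gamma+2}h_1}{m_p}\,\psi(u)^{-\gamma}.
\]
We have $1\leq|\psi(u)|\leq1+|u|$ and $|\Arg\psi(u)|<\frac\pi2(1-2^{-L})$. Hence $z(u)\in W_L$ for large $p$. If $|\Arg u|<\pi/4$, then $z(u)\in W_1$. If $|u|\leq t_l$, then $|\Arg(1+u/t_i)|<\pi/4$ for $i\geq l$, whence $|\Arg\psi(u)|<\frac\pi2(1-2^{-l})$ and $z(u)\in W_l$.

Given $u$, let $l$ be the first index such that $|u|\leq t_l$ or $l=L$. Then $z(u)\in W_l$, and either $l=1$ or $|u|>t_{l-1}$. In both cases $D_p(h_l)\leq\Log h_1+|u|^{1/2}$. As $\Log(1+|u|)\leq|u|^{1/2}$, estimate \eqref{g2} yields
\[
\Log|g(z(u))|\leq2p\big(\Log(2h_1)+(1+\gamma)|u|^{1/2}\big)\leq c_2\,p\,\Re\sqrt{1+u},
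\]
where $c_2>0$ depends only on $\gamma$ and $h_1$. The function
\[
F(u)=g(z(u))\exp\big(-c_2\,p\sqrt{1+u}\big)
\]
therefore satisfies $|F(u)|\leq\min(1,|g(z(u))|)$ for $\Re u>0$. Since $m_pz(1)\geq4h_1$, estimate \eqref{g1} gives $|g(z(1))|\geq\frac12$. So $|F(1)|\geq e^{-c_3p}$ with $c_3=2c_2+1$.

\noindent(vi) \textit{A three circles argument.}
Let $k\geq3$. The map $\xi(u)=(2k-u)/(2k+u)$ sends the half-plane onto the unit disc. The set $\Delta=\{|\xi|\leq\frac13\}$ is the closed disc with diameter $[k,4k]$. On it we have $|u|\geq k$ and $|\Arg u|\leq\arcsin\frac35<\frac\pi4$. Moreover $\xi(1)>\frac13$ and $\Log(1/\xi(1))\geq1/k$. Since $\Log3<2$, Hadamard's theorem gives $|F(1)|\leq(\max_\Delta|F|)^{1/(2k)}$. Hence there is $u\in\Delta$ with
\[
|g(z(u))|\geq e^{-2c_3kp}\geq e^{-6c_3(k-2)p}.
\]
Comparing with \eqref{g3}, we get $(m_{kp}/m_p)^{1/\gamma}\geq c_4|\psi(u)|$, where $c_4>0$ depends only on $\gamma$ and $h_1$.

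Now define $\Pi_p$ by means of $\sigma_l=h_{l+2}$. Since $|1+u/t_i|\geq k/\min(k,t_i)$, we have
\[
|\psi(u)|\geq k^{1-2^{-L}}\prod_{i\geq1}\min(k,t_i)^{-2^{-i}}\geq\frac{k^{1-2^{-L}}}{(1+\Log h_2)\,\Pi_p(k)}.
\]
Here we used $t_1^{1/2}\leq1+\Log h_2$ and $\min(k,t_{l+1})\leq\min(k,1+D_p(\sigma_l))^2$. Therefore
\[
\liminf_{p\to\infty}\Big(\frac{m_{kp}}{m_p}\Big)^{1/\gamma}\,\Pi_p(k)\geq\frac{c_4}{1+\Log h_2}\,k^{1-2^{-L}}.
\]
Neither the left-hand side nor the constant depends on $L$. Letting $L$ tend to infinity, we obtain the inequality of $(\mathsf{R}_\gamma)$ for $k\geq3$. For $k\leq2$ it holds with any $c\leq\frac12$.
\end{proof}

\subsection{Comments on sequences of moderate growth}\label{moderate}

In the setting of \cite{Th}, the criterion takes the form announced in the introduction.

\begin{cor}\label{cormg}
Let $M$ be a weight sequence and let $\gamma>0$. Condition \eqref{simple} implies that $B:\tA_M(S_\gamma)\to\Lambda_M$ is surjective. If $M$ has moderate growth, the converse is true.
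\end{cor}
\begin{proof}
The first claim holds because $\Pi_p\geq1$. Moderate growth gives $m_p^p\leq M_{2p}/M_p\leq A^{2p}M_p$. Taking $n=0$ in \eqref{Dmin}, we get $D_p(\sigma)\leq2\Log A$ for all $p$ and $\sigma$. Thus $\Pi_p\leq1+2\Log A$, and $(\mathsf{R}_\gamma)$ reduces to \eqref{simple}.
\end{proof}

Condition \eqref{simple} holds at the critical aperture whenever $m_{kp}/m_p$ tends to $k^{\gamma(M)}$ for each $k$, as it does in the Gevrey case. It does not follow from strong regularity.

\begin{prop}
For every $\gamma>0$ there is a strongly regular sequence $M$ with $\gamma(M)=\gamma$ such that $B:\tA_M(S_\gamma)\to\Lambda_M$ is not surjective.
\end{prop}
\begin{proof}
Let $E$ be the set of natural numbers whose digits in base $3$ are all $0$ or $1$, and let $\eta(n)$ be the number of elements of $E$ smaller than $n$. Any $3^i$ consecutive integers contain at most $2^i$ elements of $E$, so
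\begin{equation}\label{eta}
0\leq\eta(n')-\eta(n)\leq2(n'-n)^{\Log2/\Log3}\quad\text{for } n'\geq n.
\end{equation}
Define $M$ by $M_0=1$ and
\[
m_j=2^{\gamma(n-\eta(n))}\quad\text{for } 2^n\leq j+1<2^{n+1}.
\]
Since $n-\eta(n)$ is non-decreasing and tends to infinity, $M$ is a weight sequence, with $m_0=1$. By \eqref{eta}, for each $\rho<\gamma$ there is $c_\rho>0$ such that
\[
c_\rho\Big(\frac{j+1}{p+1}\Big)^\rho\leq\frac{m_j}{m_p}\leq2^\gamma\Big(\frac{j+1}{p+1}\Big)^\gamma\quad\text{for } j\geq p.
\]
Hence $\gamma(M)=\gamma$. The lower bound gives $\sum_{j\geq p}((j+1)m_j)^{-1}=O(1/m_p)$. The upper bound gives
\[
\frac{M_{j+k}}{M_jM_k}=\prod_{i<k}\frac{m_{j+i}}{m_i}\leq2^{\gamma k}\binom{j+k}{k}^\gamma\leq4^{\gamma(j+k)}.
\]
So $M$ is strongly regular. Finally, for integers $a\geq i\geq0$, the interval $[3^a,3^a+3^i[$ contains exactly $2^i$ elements of $E$. With $p=2^{3^a}$ and $k=2^{3^i}$, we find $m_{kp}/(k^\gamma m_p)=2^{-\gamma2^i}$. Letting first $a$ and then $i$ tend to infinity, we see that \eqref{simple} fails, and corollary \ref{cormg} applies.
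\end{proof}

\begin{thebibliography}{30}

\bibitem{D1} \textsc{A. Debrouwere}, \textit{Solution to the Stieltjes moment problem in Gelfand-Shilov spaces}, Studia Math. \textbf{254} (2020), 295--323.

\bibitem{D2} \textsc{A. Debrouwere}, \textit{The Borel-Ritt problem in Beurling ultraholomorphic classes}, Results Math. \textbf{76} (2021); arXiv:2006.16175.

\bibitem{JMSS} \textsc{J. Jim\'enez-Garrido, I. Miguel-Cantero, J. Sanz \& G. Schindl}, \textit{Optimal flat functions in Carleman-Roumieu ultraholomorphic classes in sectors}, Results Math. \textbf{78} (2023), article 98.

\bibitem{JSS0} \textsc{J. Jim\'enez-Garrido, J. Sanz \& G. Schindl}, \textit{Indices of O-regular variation for weight functions and weight sequences}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{113} (2019), 3659--3697.

\bibitem{JSS1} \textsc{J. Jim\'enez-Garrido, J. Sanz \& G. Schindl}, \textit{Injectivity and surjectivity of the asymptotic Borel map in Carleman ultraholomorphic classes}, J. Math. Anal. Appl. \textbf{469} (2019), 136--168.

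\bibitem{JSS2} \textsc{J. Jim\'enez-Garrido, J. Sanz \& G. Schindl}, \textit{Surjectivity of the asymptotic Borel map in Carleman-Roumieu ultraholomorphic classes defined by regular sequences}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{115} (2021); arXiv:2007.06310.

\bibitem{LMS} \textsc{A. Lastra, S. Malek \& J. Sanz}, \textit{Continuous right inverses for the asymptotic Borel map in ultraholomorphic classes via a Laplace-type transform}, J. Math. Anal. Appl. \textbf{396} (2012), 724--740.

\bibitem{Man} \textsc{S. Mandelbrojt}, \textit{S\'eries adh\'erentes, r\'egularisation des suites, applications}, Gauthier-Villars (1952).

\bibitem{MC} \textsc{I. Miguel Cantero}, \textit{Stability properties and Borel-Ritt theorems in ultraholomorphic classes. An application to a generalized moment problem}, doctoral thesis, Universidad de Valladolid, \texttt{uvadoc.uva.es/handle/10324/75750}.

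\bibitem{Pet} \textsc{H.-J. Petzsche}, \textit{On E. Borel's theorem}, Math. Ann. \textbf{282} (1988), 299--313.

\bibitem{Ra} \textsc{J.-P. Ramis}, \textit{D\'evissage Gevrey}, Ast\'erisque \textbf{59-60} (1978), 173--204.

\bibitem{Sanz} \textsc{J. Sanz}, \textit{Flat functions in Carleman ultraholomorphic classes via proximate orders}, J. Math. Anal. Appl. \textbf{415} (2014), 623--643.

\bibitem{SV} \textsc{J. Schmets \& M. Valdivia}, \textit{Extension maps in ultradifferentiable and ultraholomorphic function spaces}, Studia Math. \textbf{143} (2000), 221--250.

\bibitem{Th} \textsc{V. Thilliez}, \textit{Division by flat ultradifferentiable functions and sectorial extensions}, Results Math. \textbf{44} (2003), 169--188; arXiv:math/0602366.

\end{thebibliography}
\end{document}
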